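\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SE}{\mathcal{E}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\too}{\longrightarrow}
\newcommand{\gitq}{/\!\!/}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

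\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Principal sheaves and invariant forms]
{A direct construction of the moduli space of principal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group and $X$ a smooth polarized
complex projective variety. G\'omez and Sols proved that semistable
principal $G$-sheaves on $X$ with fixed numerical invariants have a
projective coarse moduli space. We give a short proof. A principal
sheaf is recorded by the invariant multilinear forms that it induces on
a space of global sections, and these systems of forms are the points
of an affine scheme. A count of sections shows that no semistable point
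of this scheme is degenerate, and projectivity follows. The proof needs
no moduli space of tensors, no stability parameter and no semistable
reduction theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth complex projective variety $X$ of dimension $n\geq1$, a very
ample line bundle $\SO_X(1)$, and a connected reductive group $G$.
For $n=1$, the projective moduli space of semistable principal
$G$-bundles is due to Ramanathan \cite{Ra}. For $n>1$ one has to admit
singular objects, as Gieseker and Maruyama did for vector bundles
\cite{Gi,Ma}. G\'omez and Sols \cite{G-S2} introduced such objects
and constructed their moduli space. The purpose of this article is to
prove their theorem by a more direct route. We begin with their
definitions.

Write $Z$ for the center of $G$, and $G'=[G,G]$. Let $\fg$ be the Lie
algebra of $G'$, and $r=\dim\fg$. The locally free locus of a sheaf $E$
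is denoted $U_E$, and its Hilbert polynomial $P_E$.

\begin{definition}
A principal $G$-sheaf $\SP=(P,E,\psi)$ is given by a torsion free sheaf
$E$ on $X$, a principal $G$-bundle $P$ on $U_E$, and an isomorphism
$\psi:P(\fg)\to E|_{U_E}$.
\end{definition}

The bracket and the Killing form of $\fg$ give homomorphisms
$E\otimes E\to E^{\vee\vee}$ and $E\otimes E\to\SO_X$.
All our filtrations $E_\bullet$ are increasing and indexed by $\ZZ$, with
$E_i=0$ for $i\ll0$ and $E_i=E$ for $i\gg0$. We put $E^i=E_i/E_{i-1}$,
and call the filtration \emph{trivial} if $E^i=0$ for $i\neq0$.
Polynomials are ordered by their values at large integers. A statement
containing ``(semi)stable'' and an inequality in parentheses is to be
read with the weak inequality for ``semistable'' and the strict one for
``stable''.

\begin{definition}
\label{defstab}
We call $E_\bullet$ an orthogonal algebra filtration if
$E_i^\perp=E_{-i-1}$ and $[E_i,E_j]\subseteq E_{i+j}^{\vee\vee}$ for
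all $i,j$. The principal sheaf $\SP$ is (semi)stable if every
nontrivial filtration of this kind satisfies
$$
P_{E_\bullet}:=\sum_i\big(rP_{E_i}-\rk(E_i)P_E\big)\;(\preceq)\;0 .
$$
\end{definition}

An orthogonal algebra filtration with $P_{E_\bullet}=0$ is called
\emph{admissible}. Where $\bigoplus E^i$ is locally free, it defines a
reduction $P^Q$ of $P$ to a parabolic subgroup $Q$ (see the discussion
after lemma \ref{lie}). If $L$ is a Levi factor of $Q$, the bundle
$P^Q(Q\to L\to G)$ and the sheaf $\bigoplus E^i$ form a principal
$G$-sheaf, called an \emph{admissible deformation} of $\SP$. We will
see in proposition \ref{sequiv} that, for semistable $\SP$, repeated
admissible deformations lead to a well defined principal sheaf
$\grad\SP$ which they no longer change.

\begin{definition}
Semistable principal $G$-sheaves $\SP$, $\SP'$ are S-equivalent when
$\grad\SP\cong\grad\SP'$.
\end{definition}

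Fix an isomorphism $G/G'\cong(\CC^*)^e$. Then $P(G/G')$ amounts to $e$
line bundles on $U_E$, and hence on $X$. Their first Chern classes
$d_1,\dots,d_e\in H^2(X,\CC)$ and the Chern classes $c_i$ of $E$ are the
\emph{numerical invariants} $\tau$ of $\SP$.

\begin{definition}
\label{deffamily}
A family of principal $G$-sheaves over a scheme $S$ is a triple
$(P_S,E_S,\psi_S)$ as above on $X\times S$, where $E_S$ is $S$-flat with
torsion free fibers, and the line bundles given by $P_S(G/G')$ extend
to line bundles on $X\times S$. We denote by $F^\tau_G$ the \'etale
sheafification of the functor of isomorphism classes of families whose
closed fibers are semistable with invariants $\tau$.
\end{definition}

The condition on line bundles holds automatically if $G$ is semisimple,
if $n=1$, or if $S$ is smooth. It is tacit in \cite{G-S2}, where
lemma 2.6 classifies these line bundles by morphisms from $S$ to
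$\Pic X$. We state it because the theorem is false without it, as we
show in section \ref{secexample}.

\begin{theorem}[G\'omez--Sols]
\label{main}
The functor $F^\tau_G$ is corepresented by a projective scheme
$\FM^\tau_G$, whose closed points correspond bijectively to the
S-equivalence classes of semistable principal $G$-sheaves with
invariants $\tau$. The isomorphism classes of stable ones are the
closed points of an open subscheme.
\end{theorem}

Here is the idea of the proof. Identify $H^0(E(m))$, for $m$ large,
with a fixed vector space $V$. Each $G$-invariant form
$\fg^{\otimes a}\to\CC$ gives a form $V^{\otimes a}\to H^0(\SO_X(am))$.
Together they define a point $w$ of an affine scheme $W$, and we take
the quotient of $W$ by $\GL(V)$ with respect to the determinant
character. An arbitrary point of $W$ defines a sheaf $F_w$ of rank at
most $r$, namely $V\otimes\SO_X(-m)$ modulo the common kernel of the
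forms. Because \emph{all} invariant forms are used, the structure can
degenerate at the generic point of $X$ only if the rank of $F_w$ drops.
For semistable $w$, a count of sections shows at once that $F_w$ has
rank $r$, has degree $0$, and is slope-semistable (section \ref{secW}).
This is the main step. It remains to match the two notions of
stability (section \ref{secstab}), to see that the parameter scheme is
finite over $W^{ss}\times\Pic(X)^e$ (section \ref{secR}), and to take
the quotient (section \ref{secquot}).

The proof in \cite{G-S2} rests on the moduli space of
$\delta$-semistable tensors, whose construction occupies most of a
separate article \cite{G-S1}. It then eliminates the parameter $\delta$,
excludes nonsemisimple limits of Lie algebras, and reduces the
structure group three times. For a faithful representation, Schmitt
\cite{Sch1,Sch2} and G\'omez, Langer, Schmitt and Sols \cite{GLSS}
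likewise build a larger moduli space depending on $\delta$, and they
exclude its degenerate points with the instability flag over the
function field of $X$. G\'omez, Fernandez Herrero and Zamora
\cite{G-F-Z} avoid invariant theory by using $\Theta$-stratifications
and existence theorems for good moduli spaces of stacks. Their method
gives a proper moduli space, again for a faithful representation.
None of this machinery is used here. Our inputs are the standard
facts (A)--(F) below, the Quot and Picard schemes, and basic \'etale
cohomology.

What we believe to be new is the use of $W$ alone, with no parameter,
and proposition \ref{key}, which makes this possible. The other
ideas are borrowed. Recovering a sheaf from a multilinear form on its
sections is Gieseker's method \cite{Gi}. Describing a reduction of
structure group by a homomorphism out of a ring of invariants is
Schmitt's \cite{Sch1}, and such homomorphisms are one of the data in the
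parameter spaces of \cite{Sch1,GLSS}, the constructions closest to
ours. Lemma \ref{count} is the Le Potier--Simpson estimate
\cite{Si}, \cite[\S3.3]{H-L}, proved in the usual way but keeping one more
term. Lemma \ref{hn} goes back to \cite{A-B} and is used in
\cite{G-S2}. The reduction to finitely many weights in section
\ref{secstab} comes from \cite{Sch3,G-S1}. The passage from $G/Z$ to $G$
and the treatment of S-equivalence are shortened forms of arguments in
\cite{Ra,G-S2}.

\section*{Preliminaries}

\noindent\textbf{Notation.}
Schemes are locally of finite type over $\CC$. Put
$J=\prod_k\Pic^{d_k}(X)$, a projective scheme. If $G$ is a torus then
$\FM^\tau_G=J$, so we assume $r>0$. Let
$$
H=G/Z=\Aut(\fg)^\circ\subseteq\SL(\fg).
$$
Let $d$ be the degree of $X$. We normalize slopes by
$\mu(F)=\deg F/(d\rk F)$, so that $\mu(F(1))=\mu(F)+1$. Sheaves of rank
at most $r$ have slope in $\frac1N\ZZ$, where $N=d\,r!$.
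With $c=d/n!$ and $\alpha=-\deg K_X/(2d)$, Riemann--Roch says that the
two leading terms of $P_F(m)$ are those of $c\rk(F)(m+\alpha+\mu(F))^n$.

We assume that some principal sheaf has invariants $\tau$. Since
$H\subseteq\SL(\fg)$, it has $\deg E=0$. The polynomial $p=P_E/r$ depends
only on $\tau$, and
$$
p(m)=c(m+\alpha)^n+O(m^{n-2}).
$$
Implied constants, and the meaning of ``$m$ large'', depend only on
$X$, $\SO_X(1)$, $G$ and $\tau$.

For a family, the complement of $U_{E_S}$ has codimension at least $2$
in every fiber, so $\SO_{X\times S}$ has depth at least $2$ along it.
Hence sections over $U_{E_S}$ of a line bundle on $X\times S$ extend
uniquely. In particular, the extensions in definition \ref{deffamily}
are unique.

We will use the following results.
\begin{itemize}
\item[(A)] A tensor product of slope-semistable sheaves is
slope-semistable modulo torsion \cite[Th.~3.1.4]{H-L}.

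\item[(B)] (Grauert--M\"ulich.) Let $F$ be slope-semistable of rank at
most $r$, and let $Y$ be the intersection of fewer than $n$ general
members of $|\SO_X(1)|$. Then the Harder--Narasimhan slopes of the
torsion free sheaf $F|_Y$ are $\mu(F)+O(1)$ \cite[Cor.~3.1.6]{H-L}.

\item[(C)] (Maruyama, Grothendieck.) The slope-semistable torsion free
sheaves with Hilbert polynomial $rp$, together with their saturated
subsheaves of degree $0$, form a bounded family
\cite[Th.~3.3.7, Lemma~1.7.9]{H-L}.

\item[(D)] (Simpson.) If $E$ is a flat limit of torsion free sheaves,
then $E$ modulo its torsion embeds in a torsion free sheaf with Hilbert
polynomial $P_E$ \cite[Prop.~4.4.2]{H-L}.

\item[(E)] (Hilbert--Mumford criterion, as in \cite[\S2]{Ki}.)
Let $W$ be a closed invariant subscheme of a right $\GL(V)$-module of
finite dimension on which the scalars act with positive weights. Call
$w\in W$ \emph{GIT-(semi)stable} if
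$\langle\det,\lambda\rangle\,(\geq)\,0$ for every nontrivial
one-parameter subgroup $\lambda$ such that $\lim_{t\to0}w\lambda(t)$
exists. The GIT-semistable points form an open set $W^{ss}$, which has
a projective good quotient. The GIT-stable points form the preimage of
an open subset of the quotient.

\item[(F)] If a reductive group acts on an affine scheme, the closure of
the orbit of a point $z$ contains a unique closed orbit, and this orbit
contains the limit of $z$ under some one-parameter subgroup
\cite[Th.~1.4]{Ke}.
\end{itemize}

\begin{lemma}
\label{count}
For large real $x$, all torsion free sheaves $F$ with $\rk F\leq r$ and
$\mu_{\max}(F)\leq x$ satisfy
$$
h^0(F)\leq c\rk(F)\,(x+\alpha)^n+O(x^{n-2}).
$$
\end{lemma}

\begin{proof}
First let $F$ be slope-semistable, of rank $\rho\leq r$ and slope
$\mu\in[0,1)$. Take general hyperplane sections
$X=X_n\supset\dots\supset X_1$, and put $h_k(l)=h^0(F(l)|_{X_k})$.
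By (B) there is a constant $l_0$ such that $h_k(l)=0$ for $l\leq-l_0$,
and $H^1(F(l)|_{X_1})=0$ for $l\geq l_0$. Riemann--Roch and adjunction
then give
$$
h_1(l)=\rho d\,\big(l+\mu+\alpha-\tfrac{n-1}2\big)\qquad(l\geq l_0),
$$
and $h_1(l)\leq h_1(l_0)$ for smaller $l$. The restriction sequences
give $h_k(l)\leq\sum_{j\leq l}h_{k-1}(j)$. For $k\geq2$ and bounded
$\beta$ we have
$\sum_{j=0}^l(j+\beta)^{k-1}=\frac1k(l+\beta+\frac12)^k+O(l^{k-2})$.
Starting from the exact formula for $h_1$, induction yields
$$
h_k(l)\leq\frac{\rho d}{k!}\big(l+\mu+\alpha-\tfrac{n-k}2\big)^k
+O(l^{k-2}).
$$
Take $k=n$. We obtain a constant $C$ such that every slope-semistable
sheaf of rank $\rho\leq r$ and slope $y\geq0$ has $h^0\leq\rho f(y)$,
where $f(y)=c(y+\alpha)^n+C(y+1)^{n-2}$. For negative slope, $h^0=0$.
If $x$ is large, the maximum of $f$ on $[0,x]$ is $f(x)$. The lemma
follows by summing over Harder--Narasimhan factors.
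\end{proof}

By an \emph{invariant form} we mean an $H$-invariant linear map
$\phi:\fg^{\otimes a}\to\CC$, for any $a\geq1$. Examples are the Killing
form $\kappa$, the form $\kappa([x,y],z)$, and a determinant
$\Delta:\bigwedge^r\fg\cong\CC$. On a principal sheaf, $\phi$ induces a form
over $U_E$, which extends to $\phi_E:E^{\otimes a}\to\SO_X$.

\begin{definition}
Let $F$ be a vector space or a sheaf, endowed with a collection of
multilinear forms. A filtration $F_\bullet$ is compatible if these forms
vanish on $F_{i_1}\otimes\dots\otimes F_{i_a}$ whenever
$i_1+\dots+i_a<0$. Its weight is $\wt F_\bullet=\sum i\rk F^i$.
\end{definition}

On $\fg$ and on $E$ the collection is always that of all invariant
forms. Summation by parts shows that, for two filtrations with
$F_i\subseteq F'_i$ for all $i$,
\begin{equation}
\label{parts}
\wt F_\bullet-\wt F'_\bullet=\sum_i\rk(F'_i/F_i).
\end{equation}

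\begin{lemma}
\label{lie}
Let $\fg_\bullet$ be a filtration of the vector space $\fg$.
\begin{enumerate}
\item If $\fg_\bullet$ is compatible, then $\wt\fg_\bullet\geq0$.
\item The following are equivalent:
\begin{enumerate}
\item $\fg_\bullet$ is compatible and has weight $0$;
\item $\fg_i^\perp=\fg_{-i-1}$ and $[\fg_i,\fg_j]\subseteq\fg_{i+j}$ for
all $i,j$;
\item there is $\chi:\CC^*\to H$ such that each $\fg_i$ is the sum of the
eigenspaces of $\chi$ of weight at most $i$.
\end{enumerate}
\item There is an integer $a_0$, depending only on $\fg$, such that
compatibility can be tested on the forms with $a\leq a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compatibility with $\kappa$ means $\fg_i\subseteq\fg_{-i-1}^\perp$. The
spaces on the right form a filtration of weight $-\wt\fg_\bullet$. By
(\ref{parts}) we get $\wt\fg_\bullet\geq0$, with equality only if
$\fg_i=\fg_{-i-1}^\perp$ for all $i$. In that case compatibility with
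$\kappa([x,y],z)$ gives
$[\fg_i,\fg_j]\subseteq\fg_{-i-j-1}^\perp=\fg_{i+j}$. This proves (1)
and (a)$\Rightarrow$(b).

Assume (b). For $x\in\fg_i$ and $y\in\fg_{-i}$, the operator
$\ad x\circ\ad y$ preserves the filtration, so its trace can be computed on
the graded Lie algebra $\gr\fg$. Thus the Killing form of $\gr\fg$
consists of the pairings $\fg^i\otimes\fg^{-i}\to\CC$ induced by
$\kappa$. These are perfect, so $\gr\fg$ is semisimple. The derivation
which multiplies $\fg^i$ by $i$ is therefore inner, given by an element
of degree $0$. A lift $h\in\fg_0$ of this element satisfies
$(\ad h-i)\fg_i\subseteq\fg_{i-1}$. Hence $\ad h$ is diagonalizable, and
its eigenspaces form a Lie algebra grading which splits the
filtration. This is (c). The implication (c)$\Rightarrow$(a) holds
because $\chi$ preserves all invariant forms and has determinant $1$.

For (3), note that the algebra $\CC[\fg^{\oplus r}]^H$ is spanned by $1$
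and the functions $\phi(x_{k_1},\dots,x_{k_a})$. It is finitely
generated, so the functions with $a\leq a_0$ generate it, for some
$a_0$. Take a basis $(e_1,\dots,e_r)$ adapted to $\fg_\bullet$, and grade
the algebra by giving $x_k$ the degree in which $e_k$ appears.
Compatibility means that the invariants of negative degree vanish at
$(e_1,\dots,e_r)$. This can be tested on the generators, since a
monomial of negative degree has a factor of negative degree.
\end{proof}

Let $\SP$ be a principal $G$-sheaf. A filtration $E_\bullet$ is
\emph{saturated} if all $E^i$ are torsion free; orthogonal algebra
filtrations are of this kind. For a saturated filtration, compatibility
and the conditions in definition \ref{defstab} can be checked on the
fibers over the open set $U'$ where $\bigoplus E^i$ is locally free.
So (1), (3) and (a)$\Leftrightarrow$(b) hold for saturated filtrations
of $E$.

Part (c) provides the reduction $P^Q$ mentioned in the introduction. An
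orthogonal algebra filtration gives an equivariant map from $P|_{U'}$
to a variety of flags in $\fg$. Only finitely many conjugacy classes of
$\chi$ have prescribed weights on $\fg$, and each gives a closed orbit of
flags. Since $P|_{U'}$ is connected, it maps to a single such orbit
$G/Q$. The fiber over the flag of $\chi$ is $P^Q$.

Define the polynomial
\begin{equation}
\label{Lambda}
\Lambda(E_\bullet)=\sum_i i\,P_{E^i}
=p\cdot\wt E_\bullet+\sum_i\big(\rk(E_i)\,p-P_{E_i}\big).
\end{equation}
The last sum is $-P_{E_\bullet}/r$ and has degree less than $n$. So
$\Lambda\succ0$ whenever the weight is positive, and we obtain the
following.

\begin{corollary}
\label{stabLambda}
$\SP$ is (semi)stable if and only if $\Lambda(E_\bullet)\,(\succeq)\,0$
for all nontrivial saturated compatible filtrations. The admissible
filtrations are the saturated compatible ones with $\Lambda=0$.
\end{corollary}

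\begin{lemma}
\label{hn}
Let $F$ be torsion free of rank at most $r$. Index its
Harder--Narasimhan filtration (for slope) so that the factor of slope
$\mu$ is $F^{-N\mu}$. This filtration is compatible with every
homomorphism $F^{\otimes a}\to\SO_X$. Consequently, if $\SP$ is
semistable, then $E$ is slope-semistable.
\end{lemma}

\begin{proof}
Let $i_1+\dots+i_a<0$. Outside codimension $2$, the sheaf
$F_{i_1}\otimes\dots\otimes F_{i_a}$ is an iterated extension of sheaves
$F^{j_1}\otimes\dots\otimes F^{j_a}$ with $j_1+\dots+j_a<0$. By (A) these
are slope-semistable of positive slope, so they have no nonzero map to
$\SO_X$.

If the factors of $E$ have ranks $r_j$ and slopes $\mu_j$, then
$\sum r_j\mu_j=0$. For this filtration $\Lambda$ has degree less than
$n$, and its coefficient of $m^{n-1}$ is $-Ncn\sum r_j\mu_j^2$. If
$\SP$ is semistable, corollary \ref{stabLambda} forces all $\mu_j$ to
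vanish.
\end{proof}

\section{Construction of $W$}
\label{secW}

Let $m$ be large, so that in particular all sheaves in (C) are
$m$-regular. Fix a vector space $V$ of dimension $rp(m)$, and put
$$
\SV=V\otimes\SO_X(-m),\qquad
A=\CC[\Hom(V,\fg)]^H=\bigoplus_{a\geq0}A_a .
$$
Since $H$ is reductive, $A$ is finitely generated, say in degrees at
most $a_1$. For the same reason $A_a$ is spanned, for $a\geq1$, by the
functions $u\mapsto\phi(uv_1,\dots,uv_a)$, where $\phi$ is an invariant
form and $v_k\in V$.

Let $W$ be the scheme of homomorphisms of graded algebras
$$
w:A\too\bigoplus_{a\geq0}H^0(\SO_X(am)).
$$
It is the closed subscheme of
$\bigoplus_{a=1}^{a_1}\Hom(A_a,H^0(\SO_X(am)))$ defined by the relations
of $A$. A point $w$ assigns to each invariant form $\phi$ a form
$$
\phi_w:V^{\otimes a}\too H^0(\SO_X(am)),
\qquad\text{or equivalently}\qquad
\phi_w:\SV^{\otimes a}\too\SO_X ,
$$
and these forms determine $w$.

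The group $\GL(V)$ acts on the right by
$\phi_{wg}=\phi_w\circ g^{\otimes a}$, and (E) applies. A one-parameter
subgroup $\lambda$ defines a filtration $V_\bullet$, where $V_i$ is the
sum of the eigenspaces of weight at most $i$. On vectors of weights
$i_1,\dots,i_a$, the form $\phi_{w\lambda(t)}$ is $t^{i_1+\dots+i_a}\phi_w$.
So $\lim_{t\to0}w\lambda(t)$ exists exactly when $V_\bullet$ is
compatible with the forms $\phi_w$. Moreover
$\langle\det,\lambda\rangle=\wt V_\bullet$. Thus
\emph{$w$ is GIT-(semi)stable if and only if $\wt V_\bullet\,(\geq)\,0$ for
every nontrivial compatible filtration of $V$.}

For a closed point $w$, let $F_w$ be the quotient of $\SV$ by the
intersection of the kernels of all the maps
$\SV\to(\SV^{\otimes a-1})^\vee$ defined by the $\phi_w$. These kernels are
saturated, so finitely many suffice, and $F_w$ is the image of a map of
vector bundles. In particular it is torsion free. Permuting the
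arguments of an invariant form gives an invariant form, so every
$\phi_w$ descends to $F_w^{\otimes a}$.

\begin{proposition}
\label{key}
Let $m$ be large and $w\in W^{ss}$. Then $F_w$ is slope-semistable of rank
$r$ and degree $0$, the map $V\to H^0(F_w(m))$ is injective, and
$\Delta_w\neq0$.
\end{proposition}

\begin{proof}
Write $F=F_w$. Evaluating $w$ at a general point $y\in X$ gives a point
of $\Spec A$. The quotient map $\Hom(V,\fg)\to\Spec A$ is surjective, so
there is $u:V\to\fg$ with $\phi_w(y)=\phi\circ u^{\otimes a}$ for all
$\phi$. Hence $\rk F\leq\rk u\leq r$. If $\rk F=r$, then $u$ is onto and
$\Delta_w\neq0$.

Let $K$ be the kernel of $V\to H^0(F(m))$. The filtration $V_{-2}=0$,
$V_{-1}=K$, $V_0=V$ is compatible and has weight $-\dim K$. So $K=0$.

Let $r_j$ and $\mu_j$ be the ranks and slopes of the Harder--Narasimhan
factors of $F$. Let $v_j$ be the dimensions of the corresponding graded
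pieces of $V\subseteq H^0(F(m))$. By lemma \ref{hn} the induced
filtration of $V$ is compatible, so its weight $-N\sum\mu_jv_j$ is
nonnegative. Normalize by setting
$$
M=m+\alpha,\qquad x_j=\frac{\mu_j}{M},\qquad u_j=\frac{v_j}{r_j\,cM^n}.
$$
Since $\sum v_j=rp(m)$, we have
\begin{equation}
\label{two}
\sum r_ju_j=r+O(m^{-2}),\qquad\sum r_jx_ju_j\leq0 .
\end{equation}
Therefore the numbers $\theta_j=(1-nx_j)u_j$ satisfy
\begin{equation}
\label{lower}
\sum r_j\theta_j\geq r-O(m^{-2}).
\end{equation}

\noindent\textbf{Claim.}
For each $j$, either $\theta_j\leq\frac12$ or
$\theta_j\leq1-x_j^2+O(m^{-2})$.

\smallskip
If $x_j\geq1/n$ then $\theta_j\leq0$, so assume $x_j<1/n$. As $F(m)$ is
globally generated, $\mu_j\geq-m$, and hence $0<1-nx_j\leq n+1+O(m^{-1})$.
The $j$-th factor of $F(m)$ has slope $(1+x_j)M-\alpha$ and at least $v_j$
independent sections. Put $\epsilon=1/(3n+3)$. If $1+x_j\leq\epsilon$,
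lemma \ref{count} with $x=\epsilon M-\alpha$ gives
$u_j\leq\epsilon^n+O(m^{-2})$, so $\theta_j\leq\frac12$. Otherwise lemma
\ref{count} with $x=(1+x_j)M-\alpha$ gives $u_j\leq(1+x_j)^n+O(m^{-2})$.
The claim then follows from
$$
(1-nx)(1+x)^n=1-x^2\sum_{k=1}^nk(1+x)^{k-1}\leq1-x^2\qquad(x\geq-1).
$$

Now compare the claim with (\ref{lower}), recalling that
$\sum r_j\leq r$. For $m$ large we must have $\sum r_j=r$, and
$\theta_j=1+O(m^{-2})$ for every $j$. The claim then gives
$x_j=O(m^{-1})$, so
$$
u_j=\frac{\theta_j}{1-nx_j}=1+nx_j+O(m^{-2}).
$$
Substitute this in (\ref{two}). The first relation becomes
$\sum r_j\mu_j=O(m^{-1})$. Since $\mu_j\in\frac1N\ZZ$, it follows that
$\sum r_j\mu_j=0$. The second relation then becomes
$\sum r_j\mu_j^2\leq O(m^{-1})$, so every $\mu_j$ is zero.
\end{proof}

\section{(Semi)stability as GIT-(semi)stability}
\label{secstab}

A \emph{based family} is a family of principal $G$-sheaves whose sheaves
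$E_s$ are slope-semistable with Hilbert polynomial $rp$, together with
an isomorphism of $V\otimes\SO_S$ with the direct image of $E_S(m)$. By
$m$-regularity this direct image is locally free and commutes with base
change, and we obtain a surjection $q:\SV_S\to E_S$. By lemma \ref{hn},
every family of semistable principal sheaves with invariants $\tau$ can
be based locally on $S$.

A based family defines a morphism $w:S\to W$. Indeed, local
trivializations of $P_S$ and $\SO_X(m)$ turn $q$ into a map to
$\Hom(V,\fg)$. Composing it with an element of $A_a$ gives a well defined
section of $\SO(am)$ over $U_{E_S}$, and hence over $X\times S$.
By construction $\phi_w=\phi_E\circ q^{\otimes a}$.

\begin{proposition}
\label{same}
Let $m$ be large, and let $\SP$ be a based principal sheaf with
associated point $w\in W$. Then $\SP$ is (semi)stable if and only if $w$
is GIT-(semi)stable. If $\SP$ is semistable, the compatible filtrations
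of $V$ of weight $0$ are exactly the filtrations $H^0(E_\bullet(m))$ with
$E_\bullet$ admissible, and the terms of an admissible filtration have
degree $0$.
\end{proposition}

\begin{proof}
In this proof $E_\bullet$ ranges over the saturated compatible
filtrations of $E$. The filtration $H^0(E_\bullet(m))$ of $V$ is then
compatible, and its weight is
\begin{equation}
\label{ell}
\ell(E_\bullet)=p(m)\wt E_\bullet
+\sum_i\big(\rk(E_i)\,p(m)-h^0(E_i(m))\big).
\end{equation}
Conversely, given a compatible $V_\bullet$, let $E_i$ be the saturation of
$q(V_i\otimes\SO_X(-m))$. Then $E_\bullet$ is compatible, and
$\wt V_\bullet\geq\ell(E_\bullet)$ by (\ref{parts}), with equality only
if $V_\bullet=H^0(E_\bullet(m))$. So $w$ is GIT-semistable if and only if
$\ell\geq0$ always. In that case the compatible filtrations of weight
$0$ are the $H^0(E_\bullet(m))$ with $\ell(E_\bullet)=0$. In view of
corollary \ref{stabLambda}, we have to compare $\ell$ with $\Lambda$.

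Fix a flag $0\subsetneq E_{(1)}\subsetneq\dots\subsetneq E_{(s)}=E$ of
saturated subsheaves, so that $s\leq r$. Integers
$\gamma_1\leq\dots\leq\gamma_s$ define a filtration, with $E_i$ the sum of
the $E_{(j)}$ for which $\gamma_j\leq i$. Both $\ell$ and $\Lambda$ are
linear in $\gamma$. By lemma \ref{lie}(3), the filtration is compatible
if and only if $\gamma_{j_1}+\dots+\gamma_{j_a}\geq0$ whenever $a\leq a_0$
and some $\phi_E$ is nonzero on $E_{(j_1)}\otimes\dots\otimes E_{(j_a)}$.
These inequalities define a rational polyhedral cone, which belongs to
a finite list depending only on $r$ and $a_0$. Choose finitely many
integral generators for each cone in the list, and let $b$ bound the
absolute values of their coordinates. Call $E_\bullet$ \emph{small} if
$E^i=0$ for $|i|>b$.

\smallskip
\noindent\textbf{Claim.}
For $m$ large and $E_\bullet$ small, $\ell(E_\bullet)$ and
$\Lambda(E_\bullet)$ are both positive, both zero, or both negative.

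\smallskip
All subsheaves of $E$ have degree at most $0$. If every $E_i$ has degree
$0$, then $\ell(E_\bullet)$ is the value of $\Lambda(E_\bullet)$ at $m$.
By (C) only finitely many polynomials $\Lambda(E_\bullet)$ arise in this
way, and the claim holds for them.

Suppose instead that some $E_i$ has negative degree. As
$\wt E_\bullet\geq0$, formula (\ref{Lambda}) gives
$\Lambda(E_\bullet)\succ0$. Apply lemma \ref{count} to the
Harder--Narasimhan factors of the $E_i(m)$, with $x=m$ or $x=m-1/N$. Each
term of the sum in (\ref{ell}) is at least $-O(m^{n-2})$, and a term with
$\deg E_i<0$ is at least $\frac{cn}{N}m^{n-1}-O(m^{n-2})$. At most $2b$
terms are nonzero, so $\ell(E_\bullet)>0$. This proves the claim.

Every $\gamma$ in one of our cones is a nonnegative combination of
generators, and these define small compatible filtrations. So
$\ell\geq0$ always if and only if $\Lambda\succeq0$ always, and in that
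case $\ell$ and $\Lambda$ vanish on the same filtrations. This proves the
statements about semistability and about filtrations of weight $0$.

Finally, $P_{E_\bullet}=0$ implies $\sum\deg E_i=0$, so each $E_i$ has
degree $0$ and $E_i(m)$ is globally generated. An admissible filtration
is therefore trivial if and only if $H^0(E_\bullet(m))$ is. This proves
the statement about stability.
\end{proof}

From now on $m$ is fixed so that propositions \ref{key} and \ref{same}
hold.

\section{Construction of $R_1$ and $R_2$}
\label{secR}

We first parametrize principal $H$-sheaves, using Schmitt's description
of reductions \cite{Sch1}.

\begin{lemma}
\label{dictionary}
Let $Y$ be a scheme and $q:V\otimes\SO_Y\to F$ a locally free quotient of
rank $r$. Evaluation of invariants is a bijection between
\begin{enumerate}
\item isomorphism classes of principal $H$-bundles $P$ on $Y$ with an
isomorphism $P(\fg)\cong F$, and
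\item algebra homomorphisms $w:A\to H^0(\SO_Y)$ such that all forms
$\phi_w$ descend to $F$ and $\Delta_w$ vanishes nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects in (1) are the sections of $\Isom(F,\fg\otimes\SO_Y)/H$, so the
statement is local on $Y$. After an automorphism of $V\otimes\SO_Y$, we
may assume that $q$ comes from a projection $V=\CC^r\oplus K\to\CC^r$.
Let $A'=\CC[\Hom(\CC^r,\fg)]^H$. The kernel of the surjection $A\to A'$ is
spanned by the functions $\phi(uv_1,\dots,uv_a)$ with some $v_k\in K$.
So the objects in (2) are the morphisms from $Y$ to
$\Spec A'[1/\det]=\Isom(\CC^r,\fg)/H$.
\end{proof}

\begin{proposition}
\label{r1}
The functor of isomorphism classes of based families of semistable
principal $H$-sheaves with Chern classes $c_i$ is represented by a
scheme $R_1$, finite over $W^{ss}$.
\end{proposition}

\begin{proof}
Let $\Quot$ be the scheme of quotients $q:\SV\to E$ with Hilbert
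polynomial $rp$. The condition that all $\phi_w$ vanish on
$\ker q\otimes\SV^{\otimes a-1}$ defines a closed subscheme
$\Gamma\subseteq\Quot\times W^{ss}$. Indeed, locally on the base, $\ker q$
is a quotient of a sum of copies of some $\SO_X(-l)$. The condition is
then the vanishing of functions with values in
$H^0(\SO_X(l+(a-1)m))$. Let $R\subseteq\Gamma$ be the open subscheme where
$E$ is torsion free.

Let $(q,w)$ be a closed point of the closure of $R$ in $\Gamma$. The sheaf
$F_w$ is a torsion free quotient of $E$, and it has rank $r$ by
proposition \ref{key}. So it is $E$ modulo torsion. By (D) it embeds in
a torsion free sheaf $E'$ with Hilbert polynomial $rp$. Both have degree
$0$, so they agree in codimension $1$. Thus $E'$ is slope-semistable, and
hence $m$-regular. In
$$
V\subseteq H^0(F_w(m))\subseteq H^0(E'(m))
$$
the outer terms have the same dimension, and $E'(m)$ is globally
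generated. Therefore $F_w=E'$. Comparing Hilbert polynomials, we get
$E=F_w$.

This shows that $R$ is closed in $\Gamma$, hence proper over $W^{ss}$. It
also shows that $w$ determines $q$, so $R\to W^{ss}$ is finite. Moreover,
at each point of $R$ the sheaf $E$ is slope-semistable and
$V=H^0(E(m))$. The form $\Delta_w$ induces a nonzero map
$\det E\to\SO_X$ between line bundles of degree $0$, so it vanishes
nowhere on $U_E$.

Given $S\to R$, lemma \ref{dictionary}, applied locally on $U_{E_S}$,
now makes $E_S$ into a based family of principal $H$-sheaves. Its fibers
are semistable by proposition \ref{same}. Conversely, by the same
proposition, a based family of semistable principal $H$-sheaves gives a
morphism $(q,w):S\to R$. The two constructions are mutually inverse by
lemma \ref{dictionary}. Take for $R_1$ the open and closed subscheme of
$R$ where the Chern classes are $c_i$.
\end{proof}

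Let $B$ be the functor of isomorphism classes of based families of
semistable principal $G$-sheaves with invariants $\tau$. Semistability
depends only on the associated principal $H$-sheaf, so extension of
structure group to $H$ and to $T=G/G'$ gives a map $B\to R_1\times J$.

\begin{proposition}
\label{r2}
The \'etale sheafification of $B$ is represented by a scheme $R_2$,
finite and \'etale over $R_1\times J$.
\end{proposition}

\begin{proof}
There is a central extension
$$
1\too Z'\too G\too H\times T\too1
$$
with $Z'=Z\cap G'$ finite. The universal family over $R_1$ and a choice
of Poincar\'e bundles give a principal $H\times T$-bundle $\overline P$ on
the locally free locus $\SU\subseteq X\times R_1\times J$. For a scheme $S$
over $R_1\times J$, let $B'(S)$ be the set of isomorphism classes of
liftings, that is, of principal $G$-bundles $P$ on $\SU_S$ with an
isomorphism $P/Z'\cong\overline P_S$.

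The forgetful map $B'\to B$ becomes an isomorphism after
sheafification. It is locally surjective, because two families of line
bundles with the same map to $\Pic X$ are isomorphic locally on $S$. To
see that it is locally injective, take two liftings and an isomorphism
between the based families that they define. This induces an
automorphism of $\overline P_S$ which is the identity on the $H$-bundle.
It is thus given by an element of $T(\SU_S)=T(S)$. Since $Z^\circ\to T$ is
an isogeny, this element lifts \'etale locally to $Z^\circ(S)$. Dividing
the isomorphism by the lift makes it an isomorphism of liftings.

Next we compute the low degree cohomology of $\SU_S$, for $S$ affine. Let
$f:X\times S\to S$ be the projection, and $\iota:D\to X\times S$ the
complement of $\SU_S$. Since $f$ is smooth, $f^!Z'\cong Z'[2n]$. Since the
fibers of $f\iota$ have dimension at most $n-2$, the complex
$(f\iota)^!Z'$ lies in degrees $\geq-2(n-2)$
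\cite[XVIII, 3.2.5 and 3.1.7]{SGA4}. So $\iota^!Z'$ lies in degrees
$\geq4$, and $H^i(X\times S,Z')=H^i(\SU_S,Z')$ for $i\leq2$. By proper base
change, the sheafification of $S\mapsto H^i(\SU_S,Z')$ is therefore the
constant sheaf with finite fiber $H^i(X,Z')$, for $i\leq2$.

A lifting exists if and only if a functorial class in $H^2(\SU_S,Z')$
vanishes, and then $H^1(\SU_S,Z')$ acts simply transitively on $B'(S)$
\cite[Ch.~IV]{Gir}. The obstruction class thus defines a locally constant
function $R_1\times J\to H^2(X,Z')$. The sheafification of $B'$ is empty
where this function is nonzero. Over the open and closed subscheme
where it is zero, it is a torsor under the finite group $H^1(X,Z')$.
Such a torsor is represented by a finite \'etale cover.
\end{proof}

\section{Construction of the quotient}
\label{secquot}

The group $\GL(V)$ acts on $B$ by change of basis, and hence on $R_2$. Its
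orbits on closed points are the isomorphism classes of semistable
principal $G$-sheaves with invariants $\tau$.

\begin{proposition}
\label{quotient}
There is a good quotient $R_2\to\FM^\tau_G$. The scheme $\FM^\tau_G$ is
projective and corepresents $F^\tau_G$.
\end{proposition}

\begin{proof}
By propositions \ref{r1} and \ref{r2}, the equivariant morphism
$R_2\to W^{ss}\times J$ is finite. So $R_2$ is affine over the projective
scheme $(W^{ss}\gitq\GL(V))\times J$, and the relative spectrum of the
invariant functions is a good quotient $\FM^\tau_G$. For a reductive
group, the invariants of a finite module are finite over the ring of
invariants. Hence $\FM^\tau_G$ is finite over a projective scheme.

Every family can be based locally, and two bases differ by an element
of $\GL(V)(S)$. So a natural transformation from $F^\tau_G$ to a scheme $Y$
is the same as an invariant one from $B$ to $Y$, that is, an invariant
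morphism $R_2\to Y$. Such a morphism factors uniquely through
$\FM^\tau_G$.
\end{proof}

\begin{proposition}
\label{sequiv}
Let $z\in R_2$ correspond to $\SP$. The limits
$\lim_{t\to0}z\lambda(t)$ that exist in $R_2$ correspond exactly to the
admissible deformations of $\SP$, which are therefore semistable. The
principal sheaf $\grad\SP$ is well defined, and it corresponds to the
closed orbit in the closure of the orbit of $z$.
\end{proposition}

\begin{proof}
Let $w\in W^{ss}$ be the image of $z$, and suppose that $z\lambda(t)$ has
a limit. Then $w\lambda(t)$ has a limit in $W^{ss}$, so the filtration
$V_\bullet$ of $\lambda$ is compatible. This limit is GIT-semistable and
fixed by both $\lambda$ and $\lambda^{-1}$, so $\wt V_\bullet=0$. By
proposition \ref{same}, $V_\bullet=H^0(E_\bullet(m))$ for an admissible
filtration $E_\bullet$.

Conversely, let $E_\bullet$ be admissible, and let $\lambda$ be any
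one-parameter subgroup with filtration $H^0(E_\bullet(m))$. We show that
$z\lambda(t)$ converges to the admissible deformation. Let $U'$, $\chi$
and $P^Q$ be as after lemma \ref{lie}. Multiplying all weights by a
positive integer changes neither the limit nor the deformation, so we
may assume that $\chi$ lifts to $G'$. The sheaf
$$
\SE=\bigoplus_iE_i\,t^i\subseteq E[t,t^{-1}]
$$
on $X\times\Aone$ is flat over $\Aone$. Over $\CC^*$ it is the constant
family. Its fiber at $0$ is $\bigoplus E^i$, which is slope-semistable
because all $E_i$ have degree $0$. Its locally free locus is
$(U_E\times\CC^*)\cup(U'\times\Aone)$.

Choose \'etale local sections $s_k$ of $P^Q$, with transition functions
$g_{kl}$. The sections $s_k\chi(t)$ of $P\times\CC^*$ have transition
functions $\chi(t)^{-1}g_{kl}\chi(t)$. These are regular at $t=0$, where
they become the projections of the $g_{kl}$ to the Levi factor
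centralizing $\chi$. The frame $s_k\chi(t)$ sends a vector $x\in\fg$ of
weight $i$ to $t^is_k(x)$, so it extends to a frame of $\SE$ across
$t=0$. In this way the constant family $\SP\times\CC^*$ extends to a family
over $\Aone$ with sheaf $\SE$, whose fiber at $0$ is the admissible
deformation.

Base this family by sending a vector $v\in V$ of weight $i$ to $t^iv$.
The resulting morphism $\Aone\to W$ extends $w\lambda(t)$. Since
$\det\lambda=1$, every semi-invariant function on $W$ is constant along
it. As $W^{ss}$ is defined by the nonvanishing of semi-invariants, the
value at $0$ is GIT-semistable. By proposition \ref{same} the
admissible deformation is semistable. So the family gives a morphism
$\Aone\to R_2$ extending $z\lambda(t)$. As $R_2$ is separated, the first
assertion follows.

An admissible deformation not isomorphic to $\SP$ thus gives an orbit
of smaller dimension in the closure of the orbit of $z$. By (F), applied
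to an invariant affine neighborhood of the fiber of $R_2\to\FM^\tau_G$
through $z$, such a deformation exists unless the orbit of $z$ is closed.
So any sequence of such deformations terminates, and a maximal one ends
at the unique closed orbit in the closure of the orbit of $z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The closed points of a good quotient correspond to the closed orbits, so
the first statement follows from propositions \ref{quotient} and
\ref{sequiv}. By proposition \ref{same} and (E), the stable locus of $R_2$
is the preimage of an open subset of $W^{ss}\gitq\GL(V)$, and hence of an
open subset of $\FM^\tau_G$. Since $\grad\SP=\SP$ for stable $\SP$, the
closed points of this subset are the isomorphism classes of stable
principal $G$-sheaves.
\end{proof}

\section{Comparison with unrestricted families}
\label{secexample}

This section is not used in the proof. Over a nonreduced base, a line
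bundle on $U_{E_S}$ need not extend to $X\times S$; see
\cite[2.6]{G-N} for this phenomenon. We show that \emph{if such
families are admitted, there need not be any natural transformation
from the moduli functor to a projective scheme which separates
S-equivalence classes.} So the condition in definition \ref{deffamily}
cannot be dropped.

\subsection*{Example}
Let $(C,o)$ be an elliptic curve, $X=\PP^1\times C$, and
$G=\PGL(2)\times\CC^*$. Take $d_1=0$, so that $J=\Pic^0C$. Let $z$ be the
coordinate on $\PP^1$, and let $Y$ be a second projective line, with
coordinate $y$. Let $D\subset X\times Y$ be the graph of $y\mapsto(y,o)$.
The sheaf $I_D\otimes\fg$, with the trivial bundle on the complement of
$D$, is a family of principal $\PGL(2)$-sheaves. Its fibers are
semistable, because they are Gieseker semistable as sheaves.

Let $S\to Y$ be the spectrum of $\SO_Y\oplus\Omega_Y$, where $\Omega_Y$ is
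an ideal of square zero. Let $S_0$ and $S_1$ be its open subsets
$y\neq\infty$ and $y\neq0$. The forms
$$
\eta_0=\frac{dy}{z-y},\qquad
\eta_1=\frac{d(1/y)}{1/z-1/y}=\eta_0+\frac{dy}{y}
$$
are nilpotent functions on the part $z\neq y$ of $X\times S_0$ and
$X\times S_1$ respectively. Choose a neighborhood $C'$ of $o$ on which
$o$ is defined by a function $u$. The complement of $D$ in $X\times S_k$ is
covered by the preimage of $C\setminus o$ and by the part $z\neq y$ of the
preimage of $C'$. Let $N_k$ be the line bundle on it with transition
function $1+\eta_k/u$. Over $S_0\cap S_1$, the bundle $N_1\otimes N_0^{-1}$
comes from the point
$$
\xi=\frac{dy}{y}\otimes\partial\;\in\;J(S_0\cap S_1),
$$
where $\partial\in H^1(\SO_C)=\Lie J$ is the class of $1/u$, which is
nonzero by Serre duality.

Tensor $N_k$ with a Poincar\'e bundle. Together with $I_D\otimes\fg$, this
gives an unrestricted family of semistable principal $G$-sheaves over
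$S_k\times J$. A natural transformation to a projective scheme $\FM$ would
give morphisms $f_k:S_k\times J\to\FM$ with
$$
f_1(s,j)=f_0(s,j+\xi(s))\qquad\text{over }S_0\cap S_1 .
$$
Admissible deformations do not change $P(G/G')$. So if $\FM$ separates
S-equivalence classes, then $f_k$ is injective on each closed fiber $J$.
The pullbacks of an ample line bundle then have some degree $\delta>0$ on
these fibers. They define morphisms $a_k:S_k\to\Pic^\delta(J)\cong J$ with
$a_0-a_1=\delta\xi$.

On the reduced subschemes the $a_k$ glue to a morphism $Y\to J$, which
must be a constant $a$. The differences $a_k-a$ are then sections of
$\Omega_Y\otimes\Lie J$ over the two charts, and they exhibit $dy/y$ as a
\v{C}ech coboundary. This is impossible, because $dy/y$ generates
$H^1(Y,\Omega_Y)$.

\end{document}
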